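# Third-order multifractal spectrum of spin-spin correlations in the random-bond Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scaling dimensions of all moments of the spin-spin correlation function of the two-dimensional random-bond Potts model to third order in the expansion around $q=2$. Only the first moment was known to this order. The published second-order term is shown to contradict an exact Ashkin-Teller relation and is corrected. The corrected second order no longer matches the transfer matrix data used to test replica symmetry, but the third order restores the agreement around $q=3$. We also sum the leading powers of the moment order to all orders, which gives the multifractal function $H(\alpha)$ in closed form in that limit.

## I. Introduction

Bond randomness is relevant in the $2D$ Potts ferromagnet for $q>2$ [1]. At the resulting fixed point, each moment of the correlation function has its own exponent,

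$$\overline{\langle\sigma(0)\sigma(\rho)\rangle^p}\sim\rho^{-2p\,x'_{\sigma^p}} .$$

Ludwig [2] obtained these exponents to first order in $q-2$. Dotsenko, Picco and Pujol [3] reached third order for $p=1$. The second order was given by Dotsenko, Dotsenko and Picco [4] for $p=2$, and by Lewis [5] for general $p$.

Chatelain and Berche [6] compared these expansions with transfer matrix (TM) data for several bond distributions. They found a universal spectrum, concluded in favour of replica symmetry (RS) over replica symmetry breaking (RSB), and saw the expansion fail beyond $p\simeq3$. The same formulas served in later numerical studies [7], and to our knowledge they have not been extended. Recent work includes a bootstrap study of three coupled Potts models [8] and a conditional proof of Ludwig's logarithm for the second moment at $q=2$ [9].

Section II states the old and new expansions, and section III sets up the method. Sections IV and V contain the following results:

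- **i)** the spectrum to third order for every $p$, including a corrected second order;
- **ii)** a new assessment of the test of replica symmetry;
- **iii)** a resummation for $p\sim1/(q-2)$.

## II. Summary of the perturbative results

### A. Earlier expansions

The expansion parameter is the Harris eigenvalue $y\equiv y_H$, defined by $\sqrt q=2\cos\frac{\pi(1-y)}{4-y}$. The pure model has dimensions

$$x\equiv x_\varepsilon=1-\frac y2,\qquad x_\sigma=\frac12+\frac y8-\frac{3}{2(4-y)} .$$

With $\ell=\ln2$, the formula of Refs. [4,5] used in Ref. [6] is

$$x'_{\sigma^p}=x_\sigma-\frac{p-1}{16}y-\frac{p-1}{32}\Big[\frac{11}{12}-4\ell+\frac{p-2}{24}\Big(33-\frac{29\sqrt3\pi}{3}\Big)\Big]y^2 .\tag{1}$$

There is a simple reason to doubt it. At $q=2$, two coupled replicas lie on the Ashkin-Teller line. Duality on one replica reverses their coupling $g$, and the dimension of $\sigma_1\sigma_2$ obeys $X(g)X(-g)=1/16$ [10]. Hence $X=\frac14-\frac g4+\frac{g^2}{8}+\dots$. Equation (3.6) of Ref. [4] has $g^2/48$ instead, and this coefficient produces the $11/12$ in Eq. (1).

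### B. The new expansion

Let $\gamma(s)=\Gamma(s)/\Gamma(1-s)$, and define

$$\mathcal L=\sum_{j\ge0}\Big(\frac1{(3j+1)^2}-\frac1{(3j+2)^2}\Big)\simeq0.78130,\qquad R=\frac{\gamma^2(\frac13)\gamma^2(\frac16)}{144}\simeq0.66094 .$$

Our main result is

$$\boxed{\begin{aligned}x'_{\sigma^p}={}&x_\sigma-\frac{p-1}{16}\,y+\frac{(p-1)(4p\ell-1)}{64}\,y^2\\&+\Big\{\frac{pR}{32}-\frac{p-1}{512}\big(5+9(3p-5)\mathcal L+32p(p-1)\ell^2\big)\Big\}y^3+O(y^4).\end{aligned}}\tag{2}$$

It is a result of renormalized perturbation theory, like those of Refs. [2–5]. We assume renormalizability, conformal invariance of the fixed point, and the replica symmetric limit $n\to0$.

## III. Model and methodology

### A. Replicas on the cylinder

The disorder average couples $n$ critical Potts models through the weight

$$\exp\Big(\frac1{2\pi}\int d^2r\sum_{a<b}u_{ab}\,\varepsilon_a\varepsilon_b\Big),\qquad\langle\varepsilon(0)\varepsilon(r)\rangle=r^{-2x}.$$

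Higher cumulants of the bond distribution are irrelevant near $q=2$, so the exponents do not depend on that distribution. We keep the $u_{ab}$ independent in order to identify graphs, and set them equal at the end.

Integrals are defined by analytic continuation. Minimal subtraction of the poles in $y$, at unit length, defines renormalized couplings $g_{ab}$.

We work on the cylinder $w=\tau+i\theta$ of circumference $2\pi$. Let $E_p$ be the gap of the state with $p$ replicas in $|\sigma\rangle$ and $k=n-p$ in the vacuum $|0\rangle$:

$$E_p=px_\sigma+e_1g+e_2g^2+e_3g^3+\dots$$

At the fixed point $g^*$ this gap equals $p\,x'_{\sigma^p}$. The coefficient $e_j$ is a sum over connected graphs with $j$ edges, whose vertices are replicas. By duality, a replica in the vacuum must have even degree.

We need $e_1$ to order $y^2$, $e_2$ to order $y$, $e_3$ at $y=0$, and $g^*$ to order $y^3$. We write $h=n-2$.

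### B. Integrals in the pure model

Set $S=2\sinh(w/2)$ and $[f]=\frac1{2\pi}\int d^2w\,f$. The complex beta integral [11] gives

$$\begin{aligned}[\cosh\nu\tau\,|S|^{-4s}]&=\tfrac12\gamma(1-2s)\,\gamma(s+\tfrac\nu2)\,\gamma(s-\tfrac\nu2),\\ [\cos j\theta\,|S|^{-4s}]&=\tfrac12\gamma(1-2s)\,\frac{\Gamma^2(s+j/2)}{\Gamma^2(1-s+j/2)} .\end{aligned}\tag{3}$$

Let $G_\phi=\langle\phi|\varepsilon(w)\varepsilon(0)|\phi\rangle$. In the vacuum $G_0=|S|^{-2x}$, so up to $O(y^2)$

$$[G_0]=\frac1y+2\ell+2\ell^2y,\qquad[G_0^2]=-\frac y8 .\tag{4}$$

The field $\varepsilon$ is degenerate at level two [11], and $G_\phi$ is even in $w$. The null-vector equation is therefore hypergeometric in $\xi=-4/S^2$, with exponents fixed by the fusion rules. Its single-valued solution is

$$G_\phi=\mathcal N\,|S|^{2\nu}\,|1-\xi|\,F(a,b,c;\xi),\qquad F\propto\int d^2t\,|t|^{2b-2}|1-t|^{2c-2b-2}|1-t\xi|^{-2a},\tag{5}$$

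normalized by $F=1$ at $\xi=0$. With $C=\langle\sigma|\varepsilon|\sigma\rangle$, the parameters are:

| $\phi$ | $\mathcal N$ | $\nu$ | $a$ | $b$ | $c$ |
|---|---|---|---|---|---|
| $\sigma$ | $C^2$ | $0$ | $\frac56-\frac y{12}$ | $\frac y4$ | $\frac13+\frac y6$ |
| $\varepsilon$ | $1$ | $x$ | $\frac13+\frac y6$ | $-\frac12+\frac y2$ | $-\frac23+\frac{2y}3$ |

The map $w\to\xi$ is two-to-one, so $d^2w\to2\,d^2\xi/(|\xi|^2|1-\xi|)$. Integrating over $\xi$ and then over $t$ gives

$$M(s)\equiv[G_\phi|S|^{-2\nu-4s}]=\mathcal N\,16^{-s}\,\frac{\gamma(s)\gamma(a-s)\gamma(b-s)\gamma(c)}{\gamma(a)\gamma(b)\gamma(c-s)} .\tag{6}$$

Put $\Psi=(\ln\gamma)'$. For small $s$,

$$M=\mathcal N\Big(\frac1s+\mu+\frac{\mu^2+\mu_2}{2}s+\dots\Big),$$

$$\mu=\Psi(\tfrac12)-\Psi(a)-\Psi(b)+\Psi(c),\qquad\mu_2=\Psi'(a)+\Psi'(b)-\Psi'(c).$$

Since $[|S|^{-4s}]=1/s+O(s^2)$, dropping the pole subtracts the constant value at large $|\tau|$. We shall use

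$$\Psi(1+s)=\Psi(s)+\tfrac2s,\qquad\Psi(s)=-\tfrac1s+\Psi(\tfrac12)+4\ell+O(s^2),\qquad\Psi(\tfrac56)=\Psi(\tfrac13)-4\ell,$$

$$\Psi'(\tfrac12)=0,\qquad\Psi'(\tfrac13)=9\mathcal L,\qquad\Psi'(\tfrac56)=-45\mathcal L .$$

The condition $G_\sigma\sim|w|^{-2x}$ at short distance fixes

$$C^2=4^{-x}\frac{\gamma(a)\gamma(c-b)}{\gamma(c)\gamma(a-b)}=\frac14+\frac9{16}\mathcal Ly^2+O(y^3).\tag{7}$$

For $\phi=\sigma$ one has $\mu=4/y-\frac94\mathcal Ly$. Taking $s\to0$ and $s=x/2$ in Eq. (6) then gives, up to $O(y^2)$,

$$[G_\sigma-C^2]=\frac1y+\frac{27}{16}\mathcal Ly,\qquad[G_\sigma G_0]=\frac R4\,y .\tag{8}$$

We also need the integrals of $G_\sigma^2-C^4$ and $G_\varepsilon^2$ to order $y$. Neither has a logarithmic divergence at $y=0$, because the singularities of marginal strength carry spin and vanish on angular averaging. Terms of order $y^2$ in the integrands can thus be dropped.

**The square of $G_\sigma$.** Here $F=1+O(b)$, so $F^2=F(a,2b,\tilde c)+O(y^2)$ with $\tilde c=a+2b-\frac12$. Euler's transformation gives

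$$|1-\xi|\,F(a,2b,\tilde c)=F(-\tfrac12+\tfrac y2,\ \tilde c-\tfrac y2,\ \tilde c).$$

Thus $G_\sigma^2$ again has the form (5), now with $\mu=-4-4y+\frac92\mathcal Ly$. Therefore

$$[G_\sigma^2-C^4]=-\frac14-\frac y4+\frac9{32}\mathcal Ly .\tag{9}$$

**The square of $G_\varepsilon$.** To this order, $G_\varepsilon^2$ is the product of $G_\varepsilon$ taken at $2y$ and of its Ising value $|S|^2|1-\xi/4|^2$. The beta integrals factorize holomorphically. Inserting $-\xi/4$, or its conjugate, multiplies $M(s)$ by

$$\varrho=\frac{s(c-s-1)}{4(a-s-1)(b-s-1)} .$$

The integral is therefore $M(s+1)(1+1/\varrho)^2$, with parameters taken at $2y$ and $s+1=y/2$. At this point $M(s+1)\simeq2/y$ and $\varrho=-(1-\frac54y)/(1-y)$, so

$$[G_\varepsilon^2]=\frac y8 .\tag{10}$$

## IV. Third-order calculation

### A. The gap to second order

At first order there is a single edge joining two $\sigma$ replicas. At second order there are double edges, and paths joining two $\sigma$ replicas through a third one. The paths have a pole $h/y$, which is removed by $u=g-hg^2/y+\dots$. Thus

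$$\begin{aligned}e_1={}&-\tfrac12p(p-1)C^2,\\ e_2={}&-\tfrac12p(p-1)C^2\Big\{(p-2)\big([G_\sigma-C^2]-\tfrac1y\big)+k\big([G_0]-\tfrac1y\big)\Big\}\\&-\tfrac14p(p-1)[G_\sigma^2-C^4-G_0^2]-\tfrac12pk\,[G_\sigma G_0-G_0^2].\end{aligned}$$

Substituting Eqs. (4), (8) and (9), we find

$$\begin{aligned}e_2={}&p(p-1)\Big\{\frac1{16}-\frac{k\ell}4+y\Big(\frac1{32}-\frac{k\ell^2}4-\frac{9(3p-5)}{128}\mathcal L\Big)\Big\}\\&-pk\Big(\frac R8+\frac1{16}\Big)y+O(y^2).\end{aligned}\tag{11}$$

For $n=p=2$ and $y=0$ this equals $1/8$, as required in section II A.

### B. Renormalization of the energy operator

A source $m_a$ for $\varepsilon_a$ flows with the length scale as $\dot m_a=(2-x)m_a+\sum_c\eta_{ac}m_c$.

Some graphs split into two loop subgraphs when one edge is cut. Their counterterm is a product of two pole terms and has no simple pole, so they do not contribute to $\eta$. This removes the longer paths and the graph $g_{ac}g_{ad}^2$, and leaves

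$$\eta_{ac}=g_{ac}+\delta_{ac}\big(c_0(g^2)_{aa}+c_1(g^3)_{aa}\big)+c_2\,g_{ac}\sum_{d\ne a,c}g_{cd}^2+c_3\,g_{ac}^3 .\tag{12}$$

We extract $c_0,c_1,c_2$ from $D_{ac}=\langle\varepsilon_a(0)\varepsilon_c(1)\rangle$ in the plane. With the measure $d^2r/2\pi$, convolutions obey

$$r^{iy-2}*r^{jy-2}=\frac{i+j}{ij\,y}\,r^{(i+j)y-2}\big(1+O(y^3)\big).$$

The first-order term of $D_{ac}$ is thus $2u_{ac}/y$.

A cycle leaving replica $a$ and passing through $j=1$ or $2$ others inserts two fields $\varepsilon_a$, with kernel $(2/y)^{j-1}r^{jy-2}$. Let $d_j$ be the contribution to $D_{aa}$ of the kernel $r^{jy-2}$, including the symmetry factor $\frac12$. The disconnected part of $\langle\varepsilon\varepsilon\varepsilon\varepsilon\rangle$ contributes $(j+2)/(jy^2)$.

For the connected part, map the two external points to the ends of the cylinder. Each insertion acquires a weight $|S|^{-2\kappa}$, with $\kappa=(j+1)y/2$. At fixed separation $w$, the product of the two weights integrates to $1/\kappa-\kappa\tau^2/2+O(\kappa^2)$. Hence

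$$d_j=\frac{j+2}{jy^2}+\frac{\varphi_j}{(j+1)y}+O(y),\qquad\varphi_j=\big[(G_\varepsilon-G_0-2\cosh x\tau)\,|S|^{jy-2}\big].$$

Set $s=(1-j)y/4$, the case $j=1$ being taken as a limit. The three terms of $\varphi_j$ are as follows.

- By Eq. (6), with $\mu=-1-y+\frac92\mathcal Ly$ and $\mu_2=\frac72$, the first is $\frac1s+\mu+\frac94s$.
- By Eq. (3), the second is $+\frac{j+1}{16}y$.
- By Eq. (3), the third is $-\frac1s-\frac2{jy}$.

Their sum is

$$\varphi_j=-\frac2{jy}-1+\Big(\frac92\mathcal L-\frac38-\frac j2\Big)y .$$

It follows that

$$d_1=\frac2{y^2}-\frac1{2y}+A,\qquad d_2=\frac5{3y^2}-\frac1{3y}+\frac32\mathcal L-\frac{11}{24},\qquad A\equiv\frac94\mathcal L-\frac7{16}.\tag{13}$$

Now write $D=Z^TD^RZ$, with $D^R$ finite. At order $j$, the residue of the simple pole of $Z$ is $1/j$ times the corresponding term of $\eta$. The second order gives

$$c_0=-\tfrac12,\qquad D^R_{ac}=\delta_{ac}\big(1+A(g^2)_{aa}\big)+\dots\tag{14}$$

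At third order, $D$ contains $\frac2yd_2\,(u^3)_{aa}$ and $\frac4{3y}d_1\,u_{ac}u_{cd}^2$. Using $g_{ab}=u_{ab}+(u^2)_{ab}/y+\dots$ and equating simple poles gives

$$3\mathcal L-\tfrac{11}{12}=\tfrac23c_1+2A,\qquad\tfrac43A=\tfrac13c_2+A .$$

Hence

$$c_1=-\tfrac12-A,\qquad c_2=A .\tag{15}$$

### C. Two replicas

For two replicas at $y=0$, the perturbation $O=\varepsilon_a\varepsilon_b$ is the product $J\bar J$ of two free currents and is exactly marginal. By Eq. (12), the fields $\varepsilon_\pm=(\varepsilon_a\pm\varepsilon_b)/\sqrt2$ have dimensions

$$x_\pm=1\mp g+\tfrac12g^2\mp c_3g^3+\dots$$

To find $c_3$, we compare with a Gaussian regularization of the same theory, $\langle JJ\rangle=|z|^y/z^2$, with coupling $g_J$. In it, each further link of a chain of insertions gives a factor $-g_J/2$ as $y\to0$. Summing the geometric series gives the familiar result $x_+=(1-g_J/2)/(1+g_J/2)$.

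In both regularizations $O$ has dimension $2-y$, and the integrands coincide at $y=0$. Their $O(y)$ difference survives only where it multiplies a pole. Through third order, this happens only when three insertions fuse into $O$. There the scale integral gives $1/2y$ and the symmetry factor is $1/3!$. Hence

$$g_J=g+g^3\lim_{y\to0}\frac{I-I_J}{12y},$$

where $I$ and $I_J$ are the values of $[\langle O|O(w)O(0)|O\rangle]$ in the two regularizations.

Equation (10) gives $I=y/8$. Wick's theorem gives

$$I_J=\frac1{2\pi}\int d^2z\,|z|^{-y}\,\Big|1+\frac{|z|^y}{z^2}+\frac{|1-z|^y}{(1-z)^2}\Big|^2 .$$

Pure powers of $z$ and $\bar z$ integrate to zero. The square of the last term gives $[G_0^2]=-y/8$. Its four cross terms are equal, by conjugation and by $z\to1/z$. Each vanishes at $y=0$, and at first order equals

$$\frac y{2\pi}\int d^2z\,\frac{\ln|1-z|}{z^2(1-\bar z)^2}=y\int_1^\infty\frac{\ln r}{r^3}\,dr=\frac y4 .$$

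Thus $I_J=7y/8$ and $g_J=g-g^3/16$, so that

$$c_3=\frac14-\frac1{16}=\frac3{16}.\tag{16}$$

We shall need the following exact properties of the Ashkin-Teller line [10]. The states $|\sigma\sigma\rangle$ and $|\sigma0\rangle$ have dimensions $x_+/4$ and $1/8$. For unit-normalized $\varepsilon_\pm$,

$$\begin{gathered}\langle\sigma\sigma|\varepsilon_+|\sigma\sigma\rangle=2^{-1/2},\qquad\langle\sigma\sigma|\varepsilon_-|\sigma\sigma\rangle=0,\qquad\langle\sigma0|\varepsilon_\pm|\sigma0\rangle=\sqrt2\;4^{-x_\pm},\\ \langle\sigma\sigma|\varepsilon_-(w)\varepsilon_-(0)|\sigma\sigma\rangle=\cos\theta\,|S|^{-2x_-},\\ \langle\sigma0|\varepsilon_-(w)\varepsilon_-(0)|\sigma0\rangle=16^{-x_-}\big(|\tanh\tfrac w4|^{2x_-}+|\coth\tfrac w4|^{2x_-}\big).\end{gathered}\tag{17}$$

By Eq. (14), the minimally subtracted fields carry an extra factor $\sqrt N$, with $N=1+Ag^2+O(g^3)$.

### D. Three replicas

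Still at $y=0$, we treat a pair $(a,b)$ exactly and couple a third replica $c$ to it weakly.

**Double edge with a pendant edge.** If $c$ is in the state $\sigma$, the first-order shift is $-\frac12g_{ac}\langle\varepsilon_a\rangle$. Expanding Eq. (17) to order $g^2$ gives the weight of the graph $g_{ab}^2g_{ac}$. It vanishes unless $a$ and $c$ are both in the state $\sigma$. According to the state of $b$, it is

$$Q_\sigma=-\frac A8,\qquad Q_0=-\frac A8+\frac\ell4-\frac{\ell^2}2 .\tag{18}$$

**Triangles.** Let $T_j$ be the contribution to the gap of a triangle with $j$ replicas in the state $\sigma$. Choose $g_{ac}=-g_{bc}=v/\sqrt2$. The perturbation is then $v\,\varepsilon_-\varepsilon_c$, of dimension $2+\delta$ with $\delta=x_--1=g+\dots$.

The second-order shift of the gap is $-\frac12Nv^2K$. Here $K$ is the integral of the connected two-point function of $\varepsilon_-\varepsilon_c$, minus its vacuum value $[|S|^{-4-2\delta}]\simeq\delta/8$. This shift scales as the power $-2\delta$ of the radius, so in any regularization it is given by analytic continuation in $\delta$. Up to $O(\delta^2)$:

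| pair | $c$ | $K$ |
|---|---|---|
| $00$ | $\sigma$ | $-\frac18\delta$ |
| $\sigma0$ | $\sigma$ | $-\frac18+\frac\ell2\delta$ |
| $\sigma\sigma$ | $0$ | $\frac1{8\delta}-\frac\ell2+(\ell^2-\frac18)\delta$ |
| $\sigma\sigma$ | $\sigma$ | $\frac1{8\delta}-\frac14+\frac14\delta$ |

Rows 1, 3 and 4 follow from Eqs. (3) and (17), together with the Ising value $G_\sigma=\frac14+\cos\theta\,|S|^{-2}$.

For row 2, insert $|S|^{-4s}$, set $\zeta=\tanh^2(w/4)$, and use $|1+\zeta|^2=2+2|\zeta|^2-|1-\zeta|^2$:

$$\frac{16^{-x_--2s}}{4\pi}\int d^2\zeta\,\frac{|1+\zeta|^2\,|1-\zeta|^{4s-2}}{|\zeta|^{x_-+2+2s}}=\frac{16^{-x_-}}2\Big(\frac1s-\frac4{x_-}+2\Psi(\tfrac12)-2\Psi(\tfrac{x_-}2)+O(s)\Big).$$

The pole is the disconnected part, and the $\Psi$ terms cancel up to $O(\delta^2)$. Subtracting $\delta/8$ gives the entry in the table.

In the first two rows, the only graph of order $gv^2$ is the triangle, which enters as $-T_j/2$. Therefore

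$$T_1=-\frac18,\qquad T_2=\frac\ell2 .\tag{19}$$

In the last two rows the unperturbed gap $x_+/4$ depends on $g$, which now flows. Let $c_4$ be the coefficient of $g_{ab}^2g_{ac}g_{cb}$ in $\dot g_{ab}$. The lower-order terms follow from Eq. (12), because $g_{cb}\varepsilon_b$ acts as a source for $\varepsilon_c$. Thus

$$\dot v=-\delta v,\qquad\dot g=-\tfrac12Bv^2,\qquad B=1+g+c_4g^2 .$$

The flow ends at $g-Bv^2/4\delta$, and it is around this point that the shift has been computed. The full $v^2$ term of the gap is therefore

$$-v^2\Big(\frac{B}{16\delta}\frac{dx_+}{dg}+\frac{NK}2\Big).$$

The poles in $\delta$ cancel, since

$$B\frac{dx_+}{dg}+N=Wg^2+\dots,\qquad W=1+A-3c_3-c_4 .$$

Matching the coefficient of $gv^2$ with the graphs gives

$$Q_0-\frac{T_2}2=-\frac W{16}-\frac{\ell^2}2+\frac1{16},\qquad Q_\sigma-\frac{T_3}2=-\frac W{16}-\frac18 .$$

All the terms in $\ell$ cancel in the first equation, leaving $W=1+2A$. Consequently

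$$c_4=-A-3c_3,\qquad T_3=\frac38 .\tag{20}$$

### E. The fixed point

Three types of graph remain in $e_3$.

- **Triple edge.** Between two $\sigma$ replicas it has weight $-c_3/4$, from the expansion of $x_+/4$.
- **Path on four replicas.** Its weight is $-C^2$ times the finite parts of $[G_0]$ or $[G_\sigma-C^2]$ at the two inner vertices. This is $-\ell^2$ if both are in the vacuum, and zero otherwise.
- **Star.** It vanishes, because the part of the Ising $\sigma$ level that is odd in the fermion mass is exactly linear.

Counting the graphs, we obtain

$$\begin{aligned}e_3&=p(p-1)\Big\{-\frac{c_3}8+(p-2)\Big(\frac{T_3}6+Q_\sigma\Big)+k\Big(\frac{T_2}2+Q_0\Big)-\frac{k(k-1)}2\ell^2\Big\}+\frac{pk(k-1)}2T_1\\&=p(p-1)\Big\{-\frac3{128}-\frac{hA}8+\frac{p-2}{16}+\frac{k\ell}2-\frac{k^2\ell^2}2\Big\}-\frac{pk(k-1)}{16}.\end{aligned}\tag{21}$$

Next consider the four-edge graphs in $\dot g_{ab}$. If $a$ or $b$ has degree one, the coefficient is read from Eq. (12). The only other graph is the one with coefficient $c_4$. For equal couplings their sum is $h(h-1)(2c_1+c_2)+h(2c_3+c_4)$. Hence

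$$\dot g=yg+hg^2-hg^3+\frac h{16}\big(13-9h(1+4\mathcal L)\big)g^4+O(g^5).\tag{22}$$

At $n=0$ the fixed point is

$$g^*=\frac y2+\frac{y^2}4+\frac{1-72\mathcal L}{128}y^3+O(y^4).$$

We now set $k=-p$ and $h=-2$. The terms of order $y^3$ in $E_p$ are:

$$\begin{aligned}e_1g^*:&\quad-p(p-1)\Big(\frac1{1024}+\frac{9\mathcal L}{128}\Big),\\ e_2g^{*2}:&\quad p(p-1)\Big(\frac3{128}+\frac{p\ell+p\ell^2}{16}-\frac{9(3p-5)\mathcal L}{512}\Big)+p^2\Big(\frac R{32}+\frac1{64}\Big),\\ e_3g^{*3}:&\quad p(p-1)\Big(\frac{8p-33}{1024}+\frac{9\mathcal L}{128}-\frac{p\ell+p^2\ell^2}{16}\Big)-\frac{p^2(p+1)}{128}.\end{aligned}$$

The lower orders are $px_\sigma-p(p-1)\big(\frac y{16}+\frac{1-4p\ell}{64}y^2\big)$. Adding everything and dividing by $p$ gives Eq. (2).

As a by-product, the thermal exponent $x-\sum_c\eta_{ac}$ at the fixed point is

$$x'_\varepsilon=1+\frac{y^2}8+\frac{1-18\mathcal L}{32}y^3+O(y^4).$$

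Its quadratic term is Ludwig's [2]. A three-loop term was reported earlier by Jug and Shalaev [12]; we have not compared the two calculations.

### F. Checks

For $p=1$, Eq. (2) reduces to $x_\sigma+Ry^3/32$. This is exactly the Coulomb gas result of Ref. [3], since

$$R=\frac{\Gamma^2(-\frac23)\,\Gamma^2(\frac16)}{\Gamma^2(-\frac13)\,\Gamma^2(-\frac16)} .$$

A second check links sections IV B and IV D. The integrals in $\varphi_1$ give the gap of the state $\sum_a\varepsilon_a$ as $x-(n-1)\big(g-(\frac12-yA)g^2+\dots\big)$. Its cubic term is fixed by requiring this gap to equal $x-\sum_c\eta_{ac}$ at the fixed point. At $y=0$ the gap is then

$$1-(n-1)\Big(g-\frac{g^2}2+\big(c_3-\tfrac h2+hA\big)g^3\Big).$$

Equations (11) and (21) show that $E_{p=n}$ is $n/8$ times this expression. For $n=8$ the two levels coincide, as the triality of the $SO(8)$ Gross-Neveu model requires [13]. Triality was not used in the derivation.

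## V. Consequences

### A. Replica symmetry

For the second moment, Eq. (2) reads

$$x'_{\sigma^2}=x_\sigma-0.0625\,y+0.07102\,y^2-0.04225\,y^3+\dots$$

Table I compares this series with the data of Ref. [6].

**Table I.** The exponent $x'_{\sigma^2}$. The Padé column replaces the last two terms by $0.07102\,y^2/(1+0.5949\,y)$. The TM values are quoted from Ref. [6] (binary disorder).

| $q$ | Eq. (1) | Eq. (2) to $y^2$ | Eq. (2) to $y^3$ | Padé | TM |
|---|---|---|---|---|---|
| 2.25 | 0.1221 | 0.1223 | 0.1222 | 0.1222 | 0.1204(5) |
| 2.5 | 0.1200 | 0.1206 | 0.1202 | 0.1202 | 0.1194(8) |
| 2.75 | 0.1185 | 0.1197 | 0.1186 | 0.1187 | 0.1185(10) |
| 3 | 0.1176 | 0.1197 | 0.1170 | 0.1175 | 0.1177(12) |
| 3.25 | 0.1172 | 0.1204 | 0.1151 | 0.1163 | 0.1172(14) |
| 3.5 | 0.1172 | 0.1221 | 0.1125 | 0.1150 | 0.1169(16) |

At $q=3$ the correct second-order RS value is $0.1197$. This is almost the value $0.1201$ that was attributed to RSB and rejected in Ref. [6]. The success of Eq. (1) was thus accidental: its error happens to imitate the missing higher orders.

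The third-order result agrees with the data from $q=2.5$ to $q=3$. Above $q=3$ the series needs resummation. The discrepancy at $q=2.25$ is common to all the expansions, and Ref. [6] ascribes it to the nearby marginal point.

The faulty coefficient also enters the RSB calculation of Ref. [4], and shifts it by the same amount. The splitting between the two scenarios therefore remains $y^2/64$, or $0.0025$ at $q=3$. The cubic RS term there is $-0.0027$, which is just as large. The data are consistent with RS, but excluding RSB by this comparison would require the third-order RSB term, which we have not computed.

### B. Multifractality at high moments

A connected graph with $j$ edges involves at most $j+1$ replicas, with equality only for trees. The terms $p^{j+1}y^j$ of $E_p$ therefore come from trees, evaluated in the Ising model with $g=y/2$. They dominate when $y\to0$ at fixed $py$. This is the analogue of the double-scaling limit used for operators of large charge [14].

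No momentum flows through a tree, so its vertices are derivatives of energy levels with respect to a uniform fermion mass $m$. With $k=-p$, the sum of all trees is the stationary value

$$E_p\simeq\operatorname*{stat}_m\Big(\frac{m^2}y+p\,\Delta(m)\Big),\tag{23}$$

where $\Delta$ is the magnetic gap of the off-critical Ising cylinder [15]:

$$\Delta(m)=\frac18-\frac m2+\sum_{j\ge1}(-1)^{j+1}\Big(\sqrt{\tfrac{j^2}4+m^2}-\frac j2\Big).$$

Since $\Delta=\frac18-\frac m2+\ell m^2+O(m^4)$, Eq. (23) begins as

$$\frac p8-\frac{p^2y}{16}\big(1-\ell py+\ell^2p^2y^2+\dots\big).$$

This agrees with the highest powers of $p$ in Eq. (2), and disagrees with the coefficient of $p-2$ in Eq. (1).

The Legendre transform, defined by $\alpha=dE_p/dp$ and $H=E_p-p\alpha$, is immediate:

$$\alpha=\Delta(m),\qquad H(\alpha)=\frac{m^2}y .\tag{24}$$

For $m>0$ the gap has the representation $\Delta=\frac1\pi\int_0^\infty d\omega\,\ln\coth\big(\pi\sqrt{\omega^2+m^2}\big)$. Hence

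$$\Delta'(m)=-2\int_0^\infty\frac{m\,dt}{\sinh(2\pi m\cosh t)},$$

which is negative and increasing. Together with $\Delta(-m)=\Delta(m)+m$, this shows that $\Delta$ is convex and decreases from $\infty$ to $0$. Equation (24) therefore defines $H$ for all $\alpha>0$, and for $p\ge0$ the stationary point in Eq. (23) is a unique minimum.

The resummed $E_p$ is positive, increasing and concave for all $p>0$, as it should be for a correlation function bounded by one. The polynomial truncations lose these properties at large $p$. Since $\Delta\simeq\frac{\sqrt m}\pi e^{-2\pi m}$ at large $m$, the resummed spectrum grows as $\ln^2(py)/(4\pi^2y)$.

At large $py$, Eq. (23) is the analytic continuation of the sum of leading terms. We have not excluded that an inhomogeneous disorder fluctuation takes over there.

## VI. Conclusions

- **i)** Equation (2) gives the multifractal spectrum through $y_H^3$ for all moments, and corrects the published $y_H^2$ term. It reproduces the known first moment and satisfies the Ashkin-Teller and triality constraints. For the typical exponent ($p=0$) at $q=3$ it predicts $0.157$.
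- **ii)** The agreement between replica symmetric theory and the TM data of Ref. [6] around $q=3$ holds at third order, but not at second order. A decisive comparison with RSB requires that scenario at the same order.
- **iii)** In the limit $y_H\to0$ at fixed $py_H$, the multifractal function is determined by the finite-size gap of the pure off-critical Ising model, through Eq. (24).

Equations (11), (21) and (22) hold for any $n$, so they also give the third-order magnetic exponents of the coupled Potts models studied in Ref. [8].

## References

1. A. B. Harris, J. Phys. C **7**, 1671 (1974).
2. A. W. W. Ludwig, Nucl. Phys. B **285**, 97 (1987); **330**, 639 (1990).
3. Vl. Dotsenko, M. Picco and P. Pujol, Nucl. Phys. B **455**, 701 (1995).
4. Vik. Dotsenko, Vl. Dotsenko and M. Picco, Nucl. Phys. B **520**, 633 (1998), hep-th/9709136.
5. M.-A. Lewis, Europhys. Lett. **43**, 189 (1998); **47**, 129 (1999); **48**, 655 (1999).
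6. C. Chatelain and B. Berche, Nucl. Phys. B **572**, 626 (2000), cond-mat/9911221.
7. C. Chatelain, B. Berche and L. N. Shchur, cond-mat/0108014; B. Berche and C. Chatelain, cond-mat/0207421.
8. S. R. Kousvos, A. Piazza and A. Vichi, arXiv:2611.03565.
9. OpenAI, *Logarithmic relative fluctuations in the weakly disordered planar Ising model*, preprint (2026).
10. L. P. Kadanoff and A. C. Brown, Ann. Phys. **121**, 318 (1979); L. Dixon, D. Friedan, E. Martinec and S. Shenker, Nucl. Phys. B **282**, 13 (1987).
11. A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, Nucl. Phys. B **241**, 333 (1984); Vl. Dotsenko and V. A. Fateev, Nucl. Phys. B **240**, 312 (1984); **251**, 691 (1985).
12. G. Jug and B. N. Shalaev, cond-mat/9607201.
13. E. Witten, Nucl. Phys. B **142**, 285 (1978); R. Shankar, Phys. Lett. B **92**, 333 (1980).
14. G. Badel, G. Cuomo, A. Monin and R. Rattazzi, JHEP **11** (2019) 110.
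15. A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).
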